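\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of Tur\'{a}n's theorem for Dowling geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Campbell, Kim, and Van der Pol proved that, for every finite group $\Gamma$ and every $t\ge 5$, the Tur\'{a}n density of $M(K_t)$ in the Dowling geometries over $\Gamma$ is $(t-2)/(t-1)$. We give a short proof from the definitions. It needs no switching, no classification of gain-graphic representations, and no quoted theorem of extremal graph theory. Combined with the Andr\'{a}sfai--Erd\H{o}s--S\'{o}s theorem, the method also shows that the formula holds for $t=4$ exactly when $|\Gamma|$ is not divisible by~$4$.
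\end{abstract}

\section{Introduction}

Tur\'{a}n's theorem~\cite{Turan1941} implies that the largest $K_t$-free graphs on $n$ vertices have $\frac{t-2}{t-1}\binom{n}{2}+O(n)$ edges. The corresponding question for matroids $M$ and $N$ asks for the \emph{extremal number} $\ex(M,N)$, the largest size of a restriction of $M$ that contains no copy of $N$. Bose and Burton~\cite{BB1966} answered it when $M$ and $N$ are projective geometries over the same finite field, and Geelen and Nelson~\cite{GN2015} gave an asymptotic answer when $N$ is any simple matroid representable over that field.

Campbell, Kim, and Van der Pol~\cite{CKP2025} took $M$ to be the Dowling geometry $Q_n(\Gamma)$ of a finite group $\Gamma$ (see Section~\ref{sec: preliminaries} for the definition) and introduced the \emph{Tur\'{a}n density}
\begin{equation*}
    \pi(\Gamma,N)=\lim_{n\to\infty}\frac{\ex(Q_n(\Gamma),N)}{|\Gamma|\binom{n}{2}}.
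\end{equation*}
They showed that the density of a clique on at least five vertices is the same over every group~\cite[Theorem~1.2]{CKP2025}. We give a simpler proof of their theorem, which we state with explicit bounds.

\begin{theorem}[Tur\'{a}n's theorem for Dowling geometries]\label{thm: main}
    For every finite group $\Gamma$ and all integers $t\ge 5$ and $n\ge 1$,
    \begin{equation*}
        \frac{t-2}{t-1}|\Gamma|\binom{n}{2}
        \le \ex(Q_n(\Gamma),M(K_t))
        \le \frac{t-2}{t-1}|\Gamma|\binom{n+1}{2}+n.
    \end{equation*}
    In particular, $\pi(\Gamma,M(K_t))=\frac{t-2}{t-1}$.
\end{theorem}

In~\cite{CKP2025}, the upper bound on the density is obtained by switching at one vertex after another until a $1/|\Gamma|$-fraction of the edges have trivial gain, and then applying the Erd\H{o}s--Stone--Simonovits theorem (for cliques, Tur\'{a}n's theorem would do). We replace both steps by a look at one maximal clique in the covering graph.

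The lower bound comes from a Tur\'{a}n graph in which every edge is replaced by $|\Gamma|$ parallel edges, and the work lies in showing that its matroid is $M(K_t)$-free. In~\cite{CKP2025} this is read off from a list of all gain graphs that represent $M(K_t)$. The list is stated there for $\Gamma=\mathbb{Z}_2$ \cite[Lemma~2.2]{CKP2025}; for arbitrary groups it follows from the classification theorems of Zaslavsky~\cite{Zaslavsky1990} or of Chen, DeVos, Funk, and Pivotto~\cite{CDFP2015}. We keep the construction but need no list. We ignore the gains, record only the two ends of each edge, and compare the four triangles of a $K_4$.

Several of our ingredients are borrowed. The covering graph is the derived graph of Gross~\cite{Gross1974}; for $\Gamma=\mathbb{Z}_2$, Wang and Yu~\cite{WY2026} recently used it in Tur\'{a}n problems for even cycles. The degree bound supplied by a maximal clique is the classical one of Zarankiewicz~\cite{Zarankiewicz1947}. The idea of examining the edges at one vertex of $K_t$ appears in~\cite[Lemma~2.2]{CKP2025}, and the alternative between a star and a triangle is familiar from Whitney's theorem on line graphs~\cite{Whitney1932}.

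For $t=4$ the group matters. It is shown in~\cite{CKP2025} that $\pi(\Gamma,M(K_4))=\frac23$ when $|\Gamma|$ is odd or equal to~$2$, and the remaining groups are the subject of~\cite[Problem~1.6]{CKP2025}. As a by-product of our proof, we identify the groups for which the value is $\frac23$.

\begin{theorem}\label{thm: K4}
    If $|\Gamma|$ is not divisible by $4$, then $\pi(\Gamma,M(K_4))=\frac23$. If $|\Gamma|$ is divisible by $4$, then $\pi(\Gamma,M(K_4))\le\frac58$.
\end{theorem}

For example, the bounds $\frac{8}{13}\le\pi(\mathbb{Z}_4,M(K_4))\le\frac23$ of~\cite[Theorem~1.5]{CKP2025} improve to $\frac{8}{13}\le\pi(\mathbb{Z}_4,M(K_4))\le\frac58$.

\subsection*{Structure of the paper}

Section~\ref{sec: preliminaries} contains the definitions, and Section~\ref{sec: large cliques} contains the whole proof of Theorem~\ref{thm: main}. Theorem~\ref{thm: K4} is proved in Section~\ref{sec: K4}. Since $M(K_t)$ is the rank-$(t-1)$ Dowling geometry over the trivial group, Theorem~\ref{thm: main} has a companion in~\cite{CKP2025} for subgeometries over nontrivial subgroups; Appendix~\ref{sec: subgeometries} gives a condensed version of its proof.

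\section{Preliminaries}\label{sec: preliminaries}

\subsection{Matroids}

Our matroid terminology follows Oxley~\cite{Oxley2011}. A \emph{copy} of $N$ in $M$ is a restriction of $M$ isomorphic to $N$, and $M$ is \emph{$N$-free} when there is no such restriction. We write $M(H)$ for the cycle matroid of a graph $H$, and $\sd$ for symmetric difference.

\subsection{Gain graphs and Dowling geometries}

Let $\Gamma$ be a finite group, written multiplicatively. The gain graph $K_n^\Gamma$ has vertex set $[n]=\{1,\ldots,n\}$. Distinct vertices $i$ and $j$ are joined by one edge $x_{ij}$ for each $x\in\Gamma$. We call $x$ the \emph{gain} of this edge from $i$ to $j$, and we identify $x_{ij}$ with $(x^{-1})_{ji}$. Each vertex also carries one loop, called a \emph{joint}.

A cycle is \emph{balanced} if it is not a loop and the product of the gains around it is $1$. A \emph{theta} consists of three internally disjoint paths between two distinct vertices. A \emph{handcuff} consists of two cycles with exactly one common vertex, or of two vertex-disjoint cycles and a minimal path joining them. The \emph{Dowling geometry} $Q_n(\Gamma)$ is the matroid on $E(K_n^\Gamma)$ whose circuits are the balanced cycles, together with the thetas and handcuffs that contain no balanced cycle~\cite{Dowling1973,Zaslavsky1991}. For a subgraph $G\subseteq K_n^\Gamma$, which we always take to have vertex set $[n]$, let $\FM(G)$ be the restriction of $Q_n(\Gamma)$ to $E(G)$.

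No cycle with two edges is balanced, a theta with three edges consists of parallel edges, and a loopless handcuff has at least four edges. The definition therefore gives the following two facts.
\begin{enumerate}
    \item[(Q1)] If every cycle of $G$ is balanced, then $\FM(G)=M(G)$.
    \item[(Q2)] Three non-loop edges form a circuit if and only if they all have the same ends or they form a balanced triangle.
\end{enumerate}

\section{Excluding large cliques: Proof of Theorem~\ref{thm: main}}\label{sec: large cliques}

\subsection{The upper bound}

The \emph{covering graph} of $G\subseteq K_n^\Gamma$ is the simple graph $\widetilde G$ on $[n]\times\Gamma$ in which $(i,g)$ and $(j,h)$ are adjacent when $i\ne j$ and $(g^{-1}h)_{ij}\in E(G)$. Each edge $x_{ij}$ of $G$ gives $(i,g)$ exactly one neighbour, namely $(j,gx)$. Thus the degree of $(i,g)$ is the number of non-loop edges of $G$ at $i$.

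\begin{lemma}\label{lem: degree}
    Let $t\ge 2$ and $G\subseteq K_n^\Gamma$. If $\FM(G)$ is $M(K_t)$-free, then $\widetilde G$ is $K_t$-free and some vertex of $G$ meets at most $\frac{t-2}{t-1}|\Gamma|n$ non-loop edges.
\end{lemma}

\begin{proof}
    Let $C=\{(i,g_i): i\in I\}$ be any maximal clique of $\widetilde G$. The edges $(g_i^{-1}g_j)_{ij}$ form a complete graph on $I$ in $G$, and their gains telescope to $1$ around every cycle. Hence $|C|\le t-1$ by~(Q1). By maximality, each of the $|\Gamma|n$ vertices of $\widetilde G$ is nonadjacent to some member of $C$ (possibly itself). So some member of $C$ has degree at most $|\Gamma|n-\frac{|\Gamma|n}{t-1}$.
\end{proof}

Deleting such a vertex, together with its loop if it has one, leaves a subgraph of $K_{n-1}^\Gamma$ whose matroid is still $M(K_t)$-free. Repeating this until no vertex remains gives
\begin{equation}\label{eq: deletion}
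    |E(G)|\le\sum_{k=1}^{n}\left(\frac{t-2}{t-1}|\Gamma|k+1\right)=\frac{t-2}{t-1}|\Gamma|\binom{n+1}{2}+n.
\end{equation}

\subsection{The lower bound}

\begin{lemma}\label{lem: ends}
    Let $t\ge 5$ and let $G\subseteq K_n^\Gamma$ be loopless. If $\FM(G)$ contains a copy of $M(K_t)$, then $G$ has $t$ pairwise adjacent vertices.
\end{lemma}

\begin{proof}
    Number the vertices of $K_t$ from $0$ to $t-1$. Let $e_{ab}$ be the edge of $G$ that represents the edge $ab$ of $K_t$, and let $P_{ab}$ be its set of two ends. By~(Q2), for every triangle $abc$ of $K_t$, the pairs $P_{ab},P_{ac},P_{bc}$ are either all equal or the three sides of a triangle. In the second case, each is the symmetric difference of the other two.

    Suppose that $P_{01}=P_{02}=P$. The set $\{e_{01},e_{02},e_{03}\}$ is independent, so $P_{03}\ne P$ by~(Q2). The triangles $013$ and $023$ give $P_{13}=P_{23}=P\sd P_{03}$. Now the triangle $123$ gives $P_{12}=P\sd P_{03}$, whereas the triangle $012$ gives $P_{12}=P$, a contradiction.

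    By symmetry, the pairs $P_{01},\ldots,P_{0,t-1}$ are distinct, and so any two of them are sides of a triangle and intersect. Distinct, pairwise intersecting pairs form a star or a triangle. As $t-1\ge 4$, ours form a star, say $P_{0a}=\{v_0,v_a\}$. Then $P_{ab}=P_{0a}\sd P_{0b}=\{v_a,v_b\}$ for $1\le a<b\le t-1$, so $v_0,\ldots,v_{t-1}$ are pairwise adjacent.
\end{proof}

Let $T_{n,t-1}^\Gamma$ consist of all edges $x_{ij}$ with $i\not\equiv j\pmod{t-1}$. This graph is loopless and $(t-1)$-partite, so its matroid is $M(K_t)$-free by Lemma~\ref{lem: ends}. Each vertex is congruent to at most $\frac{n-1}{t-1}$ others, so there are at least $\frac{t-2}{t-1}|\Gamma|\binom n2$ edges. Together with~\eqref{eq: deletion}, this proves Theorem~\ref{thm: main}. \qed

\section{Excluding \texorpdfstring{$M(K_4)$}{M(K4)}: Proof of Theorem~\ref{thm: K4}}\label{sec: K4}

The hypothesis $t\ge5$ was used only to prevent the pairs $P_{0a}$ from forming a triangle. In this section we follow up that possibility. We quote one result.

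\begin{theorem}[Andr\'{a}sfai, Erd\H{o}s, and S\'{o}s~\cite{AES1974}]\label{thm: AES}
    Every $K_4$-free simple graph with $s$ vertices and minimum degree greater than $5s/8$ is $3$-colourable.
\end{theorem}

For $g_1,\ldots,g_n\in\Gamma$, the map that fixes the joints and sends $x_{ij}$ to $(g_i^{-1}xg_j)_{ij}$ is called a \emph{switching}. It conjugates the product of the gains around each non-loop cycle, so it is an automorphism of $Q_n(\Gamma)$. Let $z\in\Gamma$ have order two. A \emph{$z$-doubled triangle} is a set of six edges of the form $(g_i^{-1}g_j)_{ij}$ and $(g_i^{-1}zg_j)_{ij}$, where $ij$ runs over the sides of a triangle.

\begin{lemma}\label{lem: K4 copies}
    Every $z$-doubled triangle is a copy of $M(K_4)$. Every copy of $M(K_4)$ without joints is either a $K_4$ whose triangles are balanced or a $z$-doubled triangle for some $z$ of order two.
\end{lemma}

\begin{proof}
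    After switching, a $z$-doubled triangle has gains $1$ and $z$ on each side. Its matroid is simple of rank $3$, and its three-element circuits are the four triangles with an even number of edges of gain $z$. This matroid is $M(K_4)$.

    For the second statement, the proof of Lemma~\ref{lem: ends} shows that $P_{01},P_{02},P_{03}$ form a star or a triangle. A star yields a $K_4$, whose triangles are balanced by~(Q2). Otherwise $P_{23}=P_{01}$, $P_{13}=P_{02}$, and $P_{12}=P_{03}$. The triangle $\{e_{12},e_{13},e_{23}\}$ is balanced, so we may switch to give its edges gain $1$. Let $x,y,z\ne1$ be the gains of the other three edges, read cyclically. The circuits $\{e_{0a},e_{0b},e_{ab}\}$ give $xy=yz=zx=1$, so $x=y=z$ and $z^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: K4}]
    By~\eqref{eq: deletion}, the density is at most $\frac23$ for every group. If $|\Gamma|$ is odd, then $\FM(T_{n,3}^\Gamma)$ is $M(K_4)$-free by Lemma~\ref{lem: K4 copies}, and equality holds.

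    Suppose next that $|\Gamma|\equiv2\pmod4$. We pull back the construction for $\mathbb{Z}_2$ in~\cite[Lemma~5.5]{CKP2025}. Let $\sigma\colon\Gamma\to\{\pm1\}$ be the homomorphism that sends $x$ to the sign of the permutation $g\mapsto xg$. An element $z$ of order two acts as a product of $|\Gamma|/2$ transpositions, so $\sigma(z)=-1$; in particular, $\sigma$ is onto. Choose a set $A$ of $\lfloor 2n/3\rfloor$ vertices. Let $G$ consist of all non-loop edges with exactly one end in $A$, and all edges $x_{ij}$ with $i,j\in A$ and $\sigma(x)=-1$. Then $|E(G)|=\frac23|\Gamma|\binom n2+O(n)$. Every $K_4$ in $G$ has three vertices in $A$, and no triangle in $A$ is balanced. A $z$-doubled triangle in $G$ would have a side in $A$, but the two gains on that side would have opposite signs. So $\FM(G)$ is $M(K_4)$-free by Lemma~\ref{lem: K4 copies}.

    Finally, suppose that $4$ divides $|\Gamma|$. Let $G\subseteq K_n^\Gamma$ be such that $\FM(G)$ is $M(K_4)$-free, and put $s=|\Gamma|n$. By the deletion argument in~\eqref{eq: deletion}, it is enough to find a vertex of $\widetilde G$ of degree at most $5s/8$. Assume that there is none. Then $\widetilde G$ has a $3$-colouring, by Lemma~\ref{lem: degree} and Theorem~\ref{thm: AES}.

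    Each vertex is nonadjacent to fewer than $3s/8$ vertices, and these include its whole colour class. Hence each class has size less than $3s/8$, and therefore more than $s/4$. Two vertices of the same class thus have more than $s-(2\cdot\frac{3s}{8}-\frac s4)=\frac s2$ common neighbours. Two vertices of different classes have fewer than $3s/8$, since these all lie in the third class. It follows that every automorphism of $\widetilde G$ permutes the classes.

    The group $\Gamma$ acts on $\widetilde G$ by the automorphisms $x(i,g)=(i,xg)$, and so we obtain a homomorphism $\Gamma\to S_3$. Its kernel has even order, because $4$ divides $|\Gamma|$ but not $|S_3|$. Choose $z$ of order two in the kernel. For every vertex $u$, the vertices $u$ and $zu$ then have more than $s/2$ common neighbours. We can therefore choose a vertex $u$, a common neighbour $v$ of $u,zu$, and a common neighbour $w$ of $u,zu,v,zv$. Writing $u=(i,g_i)$, $v=(j,g_j)$, and $w=(k,g_k)$, we see that $G$ contains a $z$-doubled triangle on $\{i,j,k\}$. This contradicts Lemma~\ref{lem: K4 copies}.
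\end{proof}

\appendix

\section{Excluding Dowling geometries over nontrivial subgroups}\label{sec: subgeometries}

The proof below uses the ideas of~\cite[Section~3]{CKP2025}; we only shorten the counting by working with the ends of the deleted edges. For $S\subseteq[n]$, let $Q[S]$ be the set of edges of $K_n^\Gamma$ with all their ends in $S$. This is a flat isomorphic to $Q_{|S|}(\Gamma)$, and its joints form a basis of it.

\begin{theorem}[{\cite[Theorems~1.1 and~3.2]{CKP2025}}]\label{thm: subgeometry}
    If $\Gamma'$ is a nontrivial subgroup of $\Gamma$ and $n\ge t\ge3$, then
    \begin{equation*}
        \ex(Q_n(\Gamma),Q_t(\Gamma'))=|Q_n(\Gamma)|-(n-t+1).
    \end{equation*}
    For a set $X$ of $n-t+1$ edges, $Q_n(\Gamma)\setminus X$ is $Q_t(\Gamma')$-free if and only if either $X$ consists of joints, or $\Gamma'=\Gamma$ and no two members of $X$ share an end.
\end{theorem}

\begin{proof}
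    A three-element circuit that meets at least three vertices is a balanced triangle, and two edges lie in at most one balanced triangle. Hence every copy of $U_{2,4}$ through a non-joint $x_{ij}$ lies in the rank-$2$ flat $Q[\{i,j\}]$. In $Q_t(\Gamma')$, the copies of $U_{2,4}$ through a joint cover all $t\ge3$ joints, so their union has rank $t$. It follows that every copy of $Q_t(\Gamma')$ in $Q_n(\Gamma)$ contains $t$ joints of $Q_n(\Gamma)$, and lies in the flat $Q[S]$ that they span. If $\Gamma'=\Gamma$, it equals $Q[S]$.

    Deleting $n-t+1$ joints therefore destroys all copies. If $\Gamma'=\Gamma$, so does deleting $n-t+1$ edges no two of which share an end, because the $n-t$ vertices outside $S$ cannot meet all of them.

    Conversely, let $X$ be any set of edges such that $Q_n(\Gamma)\setminus X$ is $Q_t(\Gamma')$-free. No set of $n-t$ vertices meets every member of $X$, since its complement $S$ would satisfy $Q[S]\cap X=\emptyset$. So $|X|\ge n-t+1$, and in the case of equality no two members share an end. Suppose that equality holds, that $\Gamma'\ne\Gamma$, and that $X$ contains a non-joint $f$. By avoiding one end of each other member, we find a $t$-set $S$ with $Q[S]\cap X\subseteq\{f\}$. Switch so that the gain of $f$ is outside $\Gamma'$. The joints of $Q[S]$ and its edges with gain in $\Gamma'$ now form a copy of $Q_t(\Gamma')$ that avoids $X$, a contradiction.
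\end{proof}

\end{document}
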